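\documentclass[11pt]{article}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{{\sc Proof. }}{\hfill$\Box$\vspace{0.1in}}

\title{A Simpler Approximation Algorithm for\\ Maximum Internal Spanning Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In the {\em maximum internal spanning tree problem} (MIST), the input is a connected graph and the
goal is a spanning tree with as many non-leaves as possible. The best approximation ratio known for
MIST is $\frac{13}{17}$. It is due to Chen, Harada, and Wang, whose algorithm uses 23 operations
and needs a long case analysis. We give a short proof of their theorem. Our algorithm uses eight
operations, meets the same time bound, and achieves the slightly better ratio $\frac{10}{13}$.
The saving comes mainly from extending the objective function to subgraphs with cycles, and from
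one reduction rule that contracts short cycles.
\end{abstract}

\section{Introduction}\label{sec:intro}
The {\em maximum internal spanning tree problem} (MIST) is to find, in a connected graph $G$ with
$n$ vertices and $m$ edges, a spanning tree with the largest number of internal vertices. It has
been motivated by the design of communication networks \cite{SW08} and of water supply networks
\cite{BFGL13}. It contains the Hamiltonian path problem and is therefore NP-hard.

Early approximation algorithms for MIST used local search or depth-first search. Prieto and Sloper
\cite{PS03} obtained the ratio $\frac{1}{2}$, and Salamon and Wiener \cite{SW08} reached it in
linear time. Salamon \cite{Sal09} obtained $\frac{4}{7}$ for graphs without leaves. For general
graphs, Knauer and Spoerhase \cite{KS09} obtained $\frac{3}{5}$, and Li {\em et al.} \cite{LCW14}
obtained $\frac{2}{3}$. Li and Zhu \cite{LZ14} reached $\frac{3}{4}$ by starting from a maximum
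triangle-free path-cycle cover. Chen, Harada, and Wang \cite{CHW16} refined this approach to the
ratio $\frac{13}{17}$ in $O(n^2m)+t(2n,2m)$ time, where $t(n,m)$ is the time needed to compute such
a cover (see \cite{CHGW18} for the journal version). Their paper uses 23 operations and more than
thirty lemmas. We know of no shorter proof and no better ratio in the literature.

When the vertices carry weights, Chen {\em et al.} \cite{CLW19} achieved the ratio $\frac{1}{2}$,
and a recent preprint of Zhang and Zhang \cite{ZZ26} gives $\frac{7}{10}$. When MIST is
parameterized by the number $k$ of internal vertices, Fomin {\em et al.} \cite{FGST13} found a
kernel with $3k$ vertices, which Li {\em et al.} \cite{LWCC14} reduced to $2k$.

Here we give a short proof of the theorem of \cite{CHW16} in a slightly stronger form: the ratio is
$\frac{10}{13}$ and the time is $O(n^2m)+t(n,m)$. Like \cite{CHW16}, we call an algorithm for
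maximum triangle-free path-cycle covers as a subroutine. Everything else is proved below.

The proof rests on three ideas. First, we give every subgraph a weight, namely its number of
internal vertices minus its number of independent cycles. Cycles can then be left in the partial
solution, and one inequality verifies all the operations that merge components. Second, we contract
certain cycles that are attached to the rest of the graph at only one or two vertices. This rule
takes the place of five reduction rules of \cite{CHW16} and of the special covers used there. It
also lets us treat 4-cycles exactly like single vertices, which removes most of the remaining
cases. Third, we compare our solution with an optimal tree one component at a time, rooting the
tree inside that component. This saves one unit per component and gives the better ratio.

The overall plan is that of \cite{LZ14,CHW16}: reduce the graph, compute a cover, and merge its
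components. From \cite{LZ14} we take Operation~1, the deletion in Operation~2, and
Lemma~\ref{lem:cover}, for which we use the argument of \cite{CHW16}. The bridge case of
Operation~2 and our Operations~4 through~8 are adapted from Operations~3, 5, 7, 12, 14, and~18
through~23 of \cite{CHW16}. We also owe to \cite{CHW16} the propagation around a 4-cycle in
Lemma~\ref{lem:connector}, and the idea of combining the cover bound with a second bound that
charges vertices to their children. Replacing a vertex set by one vertex with a pendant leaf, as in
Operation~3, was used for a different configuration in \cite{FGST13}.

Section~\ref{sec:def} fixes notation and introduces the weight. Section~\ref{sec:rule} gives the
reduction rules. Section~\ref{sec:algo} outlines the algorithm, Sections~\ref{sec:prep}
and~\ref{sec:trans} describe its two main steps, and Section~\ref{sec:analysis} proves the theorem.

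\section{Basic Definitions}\label{sec:def}
Graphs are simple and undirected; after a contraction we discard loops and duplicate edges. For a
graph $H$, the symbols $V(H)$, $E(H)$, $d_H(v)$, $N_H(v)$, $H[U]$, and $H-U$ have their usual
meanings. A vertex is a {\em leaf} if its degree is~1 and is {\em internal} if its degree is at
least~2. We write $I(H)$ for the set of internal vertices of $H$. The number of edges of a path or
cycle $P$ is $|P|$, and $P$ is a {\em $k$-path} or {\em $k$-cycle} if $|P|=k$. A 0-path is a single
vertex, which is also its endpoint.

For a subgraph $H$ of $G$, let $N_G(H)$ be the set of vertices outside $V(H)$ that have a neighbor
in $V(H)$. A {\em port} of $H$ is a vertex of $H$ that has a neighbor in $G$ outside $V(H)$. A path
is {\em alive} if one of its endpoints is a port of it, and {\em dead} otherwise. A
{\em traversal} of $H$ is a path $R$ in $G$ with $I(R)=V(H)$. Thus $R$ is a Hamiltonian path of
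$G[V(H)]$, extended at its ends to two distinct vertices of $N_G(H)$.

A {\em triangle-free path-cycle cover} (TFPCC) of $G$ is a spanning subgraph whose components are
paths and cycles of length at least~4. It is {\em maximum} if no TFPCC has more edges. Hartvigsen
\cite{Har84,Har24} showed that a maximum TFPCC can be found in polynomial time. We write $t(n,m)$
for the time this takes on graphs with at most $n$ vertices and at most $m$ edges.

If $H$ has $\kappa$ components, let $\mu(H)=|E(H)|-|V(H)|+\kappa$ be its number of independent
cycles. The {\em weight} of $H$ is
\[ w(H)=|I(H)|-\mu(H). \]
The weight is additive over components, and for a tree it is the number of internal vertices. A
path or cycle with $k\ge1$ edges has weight $k-1$. We write $opt(G)$ for the largest weight of a
spanning tree of $G$, and call a tree attaining it an {\em optimal spanning tree} (OST).

\begin{lemma}\label{lem:trim}
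The weight has the following properties.
\begin{enumerate}
\item A connected graph $H$ can be turned into a tree or a cycle on $V(H)$ by deleting edges,
  without decreasing its weight. We call this {\em trimming} $H$.
\item From a spanning subgraph ${\cal D}$ of $G$, we can construct a spanning tree of $G$ of
  weight at least $\min\{w({\cal D}),opt(G)\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\em Statement 1:} While $H$ is neither a tree nor a cycle, some cycle of $H$ contains a vertex $v$
with $d_H(v)\ge3$. Delete an edge of this cycle at $v$. Then $H$ stays connected, $\mu(H)$ drops
by~1, and $|I(H)|$ drops by at most~1.

{\em Statement 2:} Adding an edge between two components does not change $\mu$, so it does not
decrease the weight. Make ${\cal D}$ connected in this way and trim it. We obtain either a spanning
tree of weight at least $w({\cal D})$ or a Hamiltonian cycle. The latter contains a Hamiltonian
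path, which is an OST.
\end{proof}

\section{Reduction Rules}\label{sec:rule}
In this section, $G$ is connected and has at least nine vertices. A {\em support} is a neighbor of
a leaf of $G$; it is internal in every spanning tree. A cycle $Z$ of $G$ with $|Z|\le7$ is
{\em reducible} if
\begin{itemize}
\item $Z$ has at most one port, or
\item $|Z|\ge4$ and $Z$ has a vertex $c$ with $d_G(c)=2$ such that all ports of $Z$ lie in
  $N_G(c)$.
\end{itemize}

\begin{description}
\item[Operation 1.] If two leaves have the same neighbor, delete one of them.
\item[Operation 2.] If an edge $e$ joins two supports, contract $e$ if it is a bridge, and delete
  $e$ otherwise.
\item[Operation 3.] If $Z$ is a reducible cycle, contract $V(Z)$ to one vertex $z$ and attach a new
  leaf to $z$.
\end{description}

Each operation yields a connected graph $G'$ with fewer edges and no more vertices. We call it
{\em safe} if, for some $\delta\ge0$, we have $opt(G)\le opt(G')+\delta$, and every spanning tree
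$T'$ of $G'$ can be lifted in linear time to a spanning tree of $G$ of weight at least
$w(T')+\delta$. Lifting then preserves every approximation ratio $\rho\le1$, because
$\rho\cdot opt(G')+\delta\ge\rho\cdot opt(G)$.

\begin{lemma}\label{lem:safe}
Operations 1 through 3 are safe.
\end{lemma}
\begin{proof}
{\em Operation 1:} The common neighbor is a support in both graphs. So deleting the leaf gives a
weight-preserving bijection between their spanning trees, and we take $\delta=0$.

{\em Operation 2:} If $e$ is a bridge, contraction gives a bijection between the spanning trees. It
merges two supports into one, so we take $\delta=1$. If $e$ is not a bridge, then in a spanning
tree containing $e$ we can exchange $e$ for another edge. Only the endpoints of $e$ can lose
degree, and as supports they stay internal. So we take $\delta=0$.

{\em Operation 3:} We take $\delta=|Z|-2$. Given $T'$, remove the new leaf and replace each
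remaining edge at $z$ by an edge of $G$ from which it arose. There is at least one such edge; let
$v$ be its endpoint in $Z$. Adding a Hamiltonian path of $Z$ that starts at $v$ gives a spanning
tree of $G$. It has at least $|Z|-1$ internal vertices in place of $z$, so its weight is at least
$w(T')+\delta$.

Conversely, let $T$ be an OST of $G$ and let $j$ be the number of components of $T[V(Z)]$. Each of
them contains a port of $Z$, so $j\in\{1,2\}$. We claim that $Z$ contains at least $j$ leaves of
$T$. Consider a nonempty set $Y$ of non-ports of $Z$ whose neighbors outside $Y$ are all ports of
$Z$. If $Y$ contains no leaf of $T$, we can walk in $T$ from a vertex of $Y$ in two directions
until we leave $Y$. This gives a path of $T$ through $Y$ between two distinct ports. If $Z$ has one
port, this is impossible, so the non-ports include a leaf. If $Z$ has two ports, we have two
disjoint choices for $Y$: the set $\{c\}$ and the set of all other non-ports. The path of $T$
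between the ports passes through at most one of them, and through neither if $j=2$. This proves the
claim.

If $j=2$, the path of $T$ between the ports has an edge with exactly one endpoint in $Z$. Delete
this edge, which costs at most one internal vertex outside $Z$. In both cases, contracting $V(Z)$
and attaching the new leaf now gives a spanning tree of $G'$ in which $z$ is internal. Its weight
is at least $w(T)-(|Z|-j)-(j-1)+1=w(T)-\delta$.
\end{proof}

We call $G$ {\em reduced} if it has at least nine vertices and none of the three operations
applies. Reduced graphs have the following two properties.

\begin{lemma}\label{lem:path}
Let $P$ be a path with $1\le|P|\le4$ in a reduced graph $G$. If every Hamiltonian path of $G[V(P)]$
is dead, then $|P|=4$ and both endpoints of $P$ are leaves of $G$.
\end{lemma}
\begin{proof}
If both endpoints are leaves of $G$, then the lengths 1, 2, and 3 are excluded by connectivity,
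Operation~1, and Operation~2, respectively. So suppose that an endpoint is not a leaf of $G$. All
its neighbors lie on $P$. Hence there are a Hamiltonian path $v_1\cdots v_k$ of $G[V(P)]$ and an
edge $\{v_i,v_k\}$ of $G$ with $i\le k-2$. Choose them with $i$ as small as possible, and let $Z$
be the cycle $v_i\cdots v_kv_i$. If $i=1$, opening $Z$ at a port gives an alive Hamiltonian path.
So $i\ge2$ and $|Z|\in\{3,4\}$.

If $G[V(Z)]$ has a Hamiltonian path from $v_i$ to a vertex $x$, then $x$ is not a port of $Z$.
Indeed, $x$ ends a Hamiltonian path of $G[V(P)]$ that starts with $v_1\cdots v_i$. So $x$ has no
neighbor outside $P$, and by the choice of $i$ it has none among $v_1,\ldots,v_{i-1}$.

In particular, $v_{i+1}$ and $v_k$ are not ports of $Z$. If $|Z|=3$, then $v_i$ is the only port.
If $|Z|=4$ and $v_{i+1}$ is adjacent to $v_k$, the path $v_iv_{i+1}v_kv_{i+2}$ shows that $v_i$ is
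again the only port. Otherwise, $d_G(v_k)=2$ and all ports lie in $N_G(v_k)$. In each case $Z$ is
reducible, a contradiction.
\end{proof}

A {\em connector} is a 4-cycle of $G$, or a 0-path whose vertex is not a leaf of $G$.

\begin{lemma}\label{lem:connector}
Let $K$ be a connector in a reduced graph $G$. Then $|N_G(K)|\ge2$, and for every nonempty proper
subset $X$ of $N_G(K)$, some traversal of $K$ has exactly one endpoint in $X$.
\end{lemma}
\begin{proof}
This is immediate for a 0-path, so let $K$ be a 4-cycle. It is not reducible, so it has at least
two ports. Call two ports {\em linked} if they are the endpoints of a Hamiltonian path of
$G[V(K)]$. We claim that any two ports are joined by a chain of linked pairs. Ports that are
consecutive on $K$ are linked, which proves the claim unless $K$ has exactly two ports and they are
opposite. In that case the two non-ports are adjacent, since otherwise they have degree~2 and $K$
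is reducible. So the two ports are linked.

If $N_G(K)=\{x\}$, then $x$ and a Hamiltonian path between two linked ports form a 5-cycle whose
only port is $x$. This cycle would be reducible, so $|N_G(K)|\ge2$.

Suppose that no traversal has exactly one endpoint in $X$. Then, for any two linked ports, their
neighbors outside $K$ lie all in $X$ or all outside $X$. By the claim, the same holds for the whole
of $N_G(K)$, contrary to the choice of $X$.
\end{proof}

\section{The Algorithm}\label{sec:algo}
Our first upper bound on $opt(G)$ is the one of Li and Zhu.

\begin{lemma}\label{lem:cover}
A maximum TFPCC of $G$ has at least $opt(G)$ edges.
\end{lemma}
\begin{proof}
Root an OST, and let each internal vertex select the edge to one of its children. The $opt(G)$
selected edges form a forest of maximum degree at most~2, and hence a TFPCC.
\end{proof}

The algorithm has five steps.
\begin{enumerate}
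\item\label{step:reduce} While $G$ has at least nine vertices and is not reduced, perform the first
  applicable one of Operations~1 through~3.
\item If $G$ has at most eight vertices, find an OST by exhaustive search and go to
  Step~\ref{step:lift}.
\item\label{step:prep} Compute a maximum TFPCC ${\cal C}$ of $G$ and preprocess it
  (Section~\ref{sec:prep}).
\item\label{step:trans} Transform ${\cal C}$ into a spanning tree of $G$ (Section~\ref{sec:trans}).
\item\label{step:lift} Lift the tree to the input graph and return it.
\end{enumerate}
From here until Theorem~\ref{th:main}, $G$ denotes the reduced graph on which
Steps~\ref{step:prep} and~\ref{step:trans} work.

\section{Preprocessing ${\cal C}$}\label{sec:prep}
A path component $P$ of ${\cal C}$ is {\em short} if $1\le|P|\le3$. Since ${\cal C}$ is maximum, no
edge of $G$ joins endpoints of two different path components. We apply the next two operations for
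as long as possible.

\begin{description}
\item[Operation 4.] If a path component $P$ with $1\le|P|\le4$ is dead and $G[V(P)]$ has an alive
  Hamiltonian path, use that path instead of $P$.
\item[Operation 5.] If an endpoint $u$ of a short path $P$ is adjacent in $G$ to a vertex $v$ of
  another short path $Q$, choose an endpoint $x$ of $Q$ with $\{v,x\}\in E(Q)$, and replace
  $\{v,x\}$ by $\{u,v\}$. ({\em Comment:} Such an $x$ exists because $v$ is internal in $Q$ and
  $|Q|\le3$. The result is one path and the 0-path $x$.)
\end{description}

Operation~5 lowers the number of components that have edges, and creates at most one dead path.
Operation~4 keeps that number and removes a dead path. So only $O(n)$ operations are performed.

\begin{lemma}\label{lem:prep}
After the preprocessing, ${\cal C}$ has the following properties.
\begin{enumerate}
\item It is a maximum TFPCC of $G$.
\item Each short path has an endpoint that is adjacent in $G$ to a component of ${\cal C}$ with at
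  least four edges.
\item Both endpoints of each dead 4-path component are leaves of $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both operations replace paths by paths and keep the number of edges, which gives Statement~1. Since
Operation~4 does not apply, Lemma~\ref{lem:path} gives Statement~3 and shows that each short path
has an endpoint adjacent to another component. That component is not a 0-path because ${\cal C}$ is
maximum, and it is not short because Operation~5 does not apply. This gives Statement~2.
\end{proof}

\section{Transforming ${\cal C}$ into a Spanning Tree}\label{sec:trans}
We now keep ${\cal C}$ fixed and modify a copy ${\cal D}$ of it in three stages. The vertex set of
a component $Q$ of ${\cal D}$ will always be a union of vertex sets of components of ${\cal C}$.
Let $b(Q)$ be the total number of edges in those components of ${\cal C}$. We call $Q$ {\em bad} if
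it is a 4-path or 4-cycle component of ${\cal C}$, so that $w(Q)=3$ and $b(Q)=4$. We call $Q$
{\em good} if it is a tree or a cycle and
\[ w(Q)\ge4 \qquad\mbox{and}\qquad 9b(Q)\le11w(Q)+1. \]

In the first stage, we add for each short path one edge given by Statement~2 of
Lemma~\ref{lem:prep}. We then trim all components.

In the second stage, we apply the next three operations for as long as possible. After each of
them, we trim the resulting component.

\begin{description}
\item[Operation 6.] If a leaf $u$ of ${\cal D}$ has a neighbor $v$ in $G$ that lies in another
  component of ${\cal D}$ or is a leaf of ${\cal D}$, add the edge $\{u,v\}$.
\item[Operation 7.] If a component $K$ of ${\cal D}$ is a 0-path or a cycle, and has a traversal
  $R$ whose endpoints lie in two different components of ${\cal D}$, replace $E(K)$ by $E(R)$. When
  $|K|\ge5$, we consider only traversals that use all but one edge of $K$.
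\item[Operation 8.] Let a 4-path $P=u_1u_2u_3u_4u_5$ and a connector $K$ be components of
  ${\cal D}$.
  \begin{itemize}
  \item[(a)] If $K$ has a traversal $R$ from $u_2$ to $u_3$, replace $\{u_2,u_3\}$ and $E(K)$ by
    $E(R)$.
  \item[(b)] If $K$ has a traversal $R$ from $u_2$ to $u_4$, and $u_3$ has a neighbor $x$ in $G$
    outside $P$ and $K$, make the same replacement and add $\{u_3,x\}$.
  \end{itemize}
\end{description}

\begin{lemma}\label{lem:invariant}
Throughout the second stage, every component of ${\cal D}$ is good, bad, or a 0-path component of
${\cal C}$. Each operation increases $w({\cal D})$ by at least~1.
\end{lemma}
\begin{proof}
After the first stage, each component $Q$ other than a 0-path comes from one component of
${\cal C}$ with at least four edges, by attaching short paths. Attaching a short path $P$ adds at
least $|P|$ internal vertices to that component and creates no cycle. So $w(Q)\ge b(Q)-1$. If
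$b(Q)=4$, then $Q$ is bad. Otherwise $w(Q)\ge4$ and $9b(Q)\le9w(Q)+9\le11w(Q)+1$, so $Q$ is good.

Now consider one operation. Since no component is a 1-path, the edge added by Operation~6 is new.
It either makes $u$ internal and keeps $\mu({\cal D})$, or makes both $u$ and $v$ internal and
raises $\mu({\cal D})$ by~1. In Operations~7 and~8, $K$ has weight $|V(K)|-1$ beforehand.
Afterwards, all its vertices are internal and lie on no cycle. No cycle is created and no internal
vertex is lost. So the weight increases in every case.

Each operation thus turns at most three components into a single component $Q$, and their total
weight is at most $w(Q)-1$. Each of them satisfies $9b\le11w+3$, so
\[ 9b(Q)\le11(w(Q)-1)+9<11w(Q). \]
They are not all 0-paths, because no two 0-paths of ${\cal C}$ are adjacent in $G$. Hence
$w(Q)\ge4$, and $Q$ is good after trimming.
\end{proof}

Since $0\le w({\cal D})\le n$, the second stage ends after at most $n$ operations. From now on,
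${\cal D}$ denotes its result.

\begin{lemma}\label{lem:final}
The components of ${\cal D}$ have the following properties.
\begin{enumerate}
\item If $u$ is a leaf of a component $Q$, then $N_G(u)\subseteq I(Q)$.
\item Both endpoints of each bad 4-path are leaves of $G$.
\item If a component $K$ is a connector, then $N_G(K)\subseteq I(Q)$ for one good component $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\em Statements 1 and 2:} The first holds because Operation~6 does not apply. It shows that bad
4-paths are dead, so the second follows from Lemma~\ref{lem:prep}.

{\em Statement 3:} Let $Q$ be a component that meets $N_G(K)$. Then $N_G(K)\subseteq V(Q)$, since
otherwise Lemma~\ref{lem:connector} with $X=N_G(K)\cap V(Q)$ allows Operation~7. As $|N_G(K)|\ge2$,
$Q$ is not a 0-path. By Statement~1, $N_G(K)\subseteq I(Q)$. It remains to show that $Q$ is not
bad.

If $Q$ is a 4-cycle, then it is a connector too, and the same argument gives
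$N_G(Q)\subseteq V(K)$. Then $G$ has at most eight vertices, a contradiction.

Suppose that $Q$ is a 4-path $u_1\cdots u_5$. If $u_3\in N_G(K)$, then Lemma~\ref{lem:connector}
with $X=\{u_3\}$ gives a traversal from $u_3$ to $u_2$ or $u_4$. So Operation~8(a) applies,
possibly after reversing $Q$. Hence $N_G(K)=\{u_2,u_4\}$, and the same lemma gives a traversal $R$
from $u_2$ to $u_4$. Together with $u_3$, it forms a cycle of length 4 or 7. If $d_G(u_3)=2$, this
cycle has no ports other than $u_2$ and $u_4$, and is reducible. So $u_3$ has a third neighbor $x$.
It lies outside $Q$ by Statement~2, and outside $K$ because $u_3\notin N_G(K)$. Then Operation~8(b)
applies, a contradiction.
\end{proof}

In the third stage, we obtain a spanning tree from ${\cal D}$ by Statement~2 of
Lemma~\ref{lem:trim}.

\section{Performance Analysis}\label{sec:analysis}
Let $q$ be the number of bad components of ${\cal D}$. All sums below range over the good
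components $Q$ of ${\cal D}$. Thus $w({\cal D})=3q+\sum w(Q)$.

\begin{lemma}\label{lem:bounds}
The optimum satisfies the following two bounds.
\begin{enumerate}
\item $opt(G)\le4q+\sum b(Q)$.
\item $opt(G)\le3q+\sum\,(2w(Q)-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\em Statement 1:} The right-hand side is $|E({\cal C})|$, so this is Lemma~\ref{lem:cover}.

{\em Statement 2:} Let $T$ be an OST. A {\em piece} is a 0-path component of ${\cal D}$, a bad
4-cycle, or a leaf of a good component. The pieces, the bad 4-paths, and the sets $I(Q)$ for good
$Q$ partition $V(G)$. Call a piece {\em full} if it contains no leaf of $T$.

A full piece $K$ is a leaf of a good component or a component that is a connector. So by
Lemma~\ref{lem:final}, $N_G(K)\subseteq I(Q)$ for one good component $Q$. Assign $K$ to this $Q$,
and let $f(Q)$ be the number of pieces assigned to $Q$. A bad 4-path contains two leaves of $G$,
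and a piece that is not full contains a leaf of $T$. Therefore
\[ opt(G)\le3q+\sum\,(|I(Q)|+f(Q)), \]
and it suffices to prove $|I(Q)|+f(Q)\le2w(Q)-1$ for each good $Q$.

Fix $Q$ and root $T$ at a vertex $r\in I(Q)$. In each piece $K$ assigned to $Q$, take a vertex
farthest from $r$ in $T$. It is not a leaf, so it has a child $x_K$. This child lies outside $K$,
and hence in $I(Q)\setminus\{r\}$. Different pieces give different children, because a vertex has
only one parent.

If $Q$ is a tree, then $|I(Q)|=w(Q)$ and $f(Q)\le w(Q)-1$, as required. Otherwise $Q$ is a
$k$-cycle with $k=w(Q)+1\ge5$. It has no leaves, so the pieces assigned to it are distinct
components of ${\cal D}$. If two of the vertices $x_K$ were consecutive on $Q$, then Operation~7
would apply to $Q$. So $f(Q)\le\lfloor k/2\rfloor\le k-3$, and
$|I(Q)|+f(Q)\le2k-3=2w(Q)-1$.
\end{proof}

\begin{theorem}\label{th:main}
Given a connected graph $G$ with $n$ vertices and $m$ edges, the algorithm finds a spanning tree
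with at least $\frac{10}{13}opt(G)$ internal vertices in $O(n^2m)+t(n,m)$ time.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:safe}, it suffices to prove the ratio for a reduced graph. Add nine times the
first bound of Lemma~\ref{lem:bounds} to the second. Since $9b(Q)\le11w(Q)+1$ for good $Q$, we get
\[ 10\,opt(G)\le39q+\sum\,(9b(Q)+2w(Q)-1)\le39q+13\sum w(Q)=13\,w({\cal D}). \]
The ratio now follows from Statement~2 of Lemma~\ref{lem:trim}.

We turn to the running time. Step~\ref{step:reduce} performs at most $m$ operations. Testing for
Operations~1 and~2, performing an operation, and lifting a tree each take $O(m)$ time, for a total
of $O(m^2)=O(n^2m)$. Operation~3 lowers the number of vertices, so we search for a reducible cycle
at most $n$ times. The vertex set of such a cycle consists either of a vertex $v$ and a component
of $G-\{v\}$, or of a vertex $c$ of degree~2, its two neighbors, and another component of
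$G-N_G(c)$. Only components with at most six vertices need testing, so a search takes $O(nm)$ time.

Steps~\ref{step:prep} and~\ref{step:trans} compute one maximum TFPCC and perform $O(n)$ operations.
Once the components are labeled, Operations~4 through~6 can be found in $O(m)$ time. For
Operation~7 there are $O(n)$ choices of the part of $R$ inside $K$, and for Operation~8 there are
$O(m)$ adjacent pairs $(P,K)$. Each choice can be tested in $O(n)$ time, so an operation takes
$O(nm)$ time. Finally, trimming and the third stage delete or add $O(n)$ edges in total, each in
$O(m)$ time.
\end{proof}

Since $\frac{10}{13}>\frac{13}{17}$ and $t(n,m)\le t(2n,2m)$, Theorem~\ref{th:main} contains the
main theorem of \cite{CHW16}.

\end{document}
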